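\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\ep}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title[Reversing Time to Prove Stabilization]{Reversing Time to Prove Sharp Noise--induced Stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the planar flow $\dot z=az^{n+1}+\cdots$, with arbitrary polynomial terms of lower order, perturbed by any nonzero additive noise. The noise may act in only one direction. We determine exactly when the system explodes and exactly when it has a globally attracting equilibrium. In the latter case the transition density $p_t(z,w)$ converges with an error at most $Ce^{-\eta t}(1+|w|)^{-2n-2}$, uniformly in $z$. We also find the set on which the invariant density $\rho$ is positive, and we show that $|w|^{2n+2}\rho(w)$ has a limit in each of $n$ sectors at infinity. An explicit criterion decides which limits are positive; where one vanishes, $\rho$ decays faster than any power. The proofs use time reversal, and super Lyapunov functions are obtained as a consequence.
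\end{abstract}

\maketitle

\section{Introduction}

An ordinary differential equation whose solutions can blow up may acquire a statistical equilibrium when noise is added to it \cite{Sch}. A basic example is $\dot z=z^2$ in the complex plane, treated with its variants in \cite{GHW,BHW,AKM}. Athreya, Kolba and Mattingly \cite{AKM} built a super Lyapunov function for this example whenever the noise has a vertical component. They deduced exponential convergence to equilibrium, uniformly in the initial condition, in a weighted total variation norm whose weight dominates $|z|^\delta$ for a chosen $\delta<\frac25$. They also found where the invariant density $\rho$ is positive.

The strongest general results we know are those of Herzog and Mattingly \cite{HM1,HM2}. They allow any drift $az^{n+1}+F(z,\bar z)$ with $\deg F\le n$, and assume that the noise is an isotropic planar Brownian motion. They prove non-explosion and uniform exponential convergence with a weight dominating $|z|^\alpha$, $\alpha<n$. They also show that the invariant measure has moments exactly of the orders below $2n$, and that $\rho(z)\ge c|z|^{-2n-2}$ for large $z$. For a quadratic drift, Gaw\c{e}dzki, Herzog and Wehr \cite{GHW} had proved $\rho(z)\sim c|z|^{-4}$ by extending the process to the Riemann sphere. For $n\ge2$ the analogous formula is derived heuristically in \cite{HM1}, but we know of no proof of a pointwise upper bound of this order.

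Less is known when the noise acts in one direction. For a class of polynomial equations, Herzog \cite{Her} showed that ergodicity is equivalent to transversality of the noise to the unstable trajectories. One-directional noise is the usual choice in the complex Langevin method. There, existence of the process and convergence to equilibrium are listed as open problems in \cite[Section 3.1]{Sei}. For a quartic action, Aarts, Giudice and Seiler \cite{AGS} showed that the equilibrium, assumed to exist, is confined to a strip for some parameters, and they observed a tail $|z|^{-6}$ numerically in other cases.

Here we treat every drift considered in \cite{HM1,HM2} with every nonzero covariance. We give necessary and sufficient conditions for non-explosion and for convergence to a single equilibrium. We strengthen the convergence to a pointwise estimate with the optimal power, and we determine the asymptotics of $\rho$.

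We do not start from a Lyapunov function. The flow of $z^{n+1}$ preserves the measure $|z|^{-2n-2}\,dx\,dy$. Reversing time shows that the noisy flow distorts this measure by a bounded factor. Since the flux of this measure through large circles tends to zero, almost no initial point explodes, and hypoellipticity extends this to all points where it holds. The same reversal represents $\rho$ near infinity in terms of a process that quickly enters a bounded region.

Several ingredients have earlier sources. Almost everywhere non-explosion by means of a nearly invariant measure is a classical idea for ordinary differential equations \cite{Aiz,Cru}. The adjoint operator, conjugated by $|z|^{2n+2}$, also underlies the lower bound in \cite{HM2}. Confinement by lines along which the transverse drift has one sign appears in \cite{AKM,AGS}. Varying finitely many Gaussian coordinates of a path to bound a density, as in Section~\ref{sec:kernel}, is a standard device.

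\section{The Model Problem}\label{sec:model}

We identify $z=x+iy\in\CC$ with $(x,y)\in\RR^2$ and consider
\begin{equation}\label{eq:sde}
dz_t=b(z_t)\,dt+dB_t,\qquad b(z)=az^{n+1}+F(z,\bar z).
\end{equation}
Here $n\ge1$, $a\in\CC\setminus\{0\}$, $F$ is a complex polynomial of total degree at most $n$, and $B$ is a planar Brownian motion with covariance matrix $\Sigma\neq0$. The generator is $L=b\cdot\nabla+\frac12\Sigma:\nabla^2$. We write $\tau$ for the explosion time and set $P_tf(z)=\E_z[f(z_t);t<\tau]$. We also put
\[
\jp z=(1+|z|^2)^{1/2},\qquad h(z)=\jp z^{-2n-2},\qquad m(dz)=h(z)\,dx\,dy .
\]

If $\Sigma$ has rank one, then $B=\sigma W$ with $\sigma\in\CC$ and $W$ a standard real Brownian motion. Dividing $z$ by $\sigma$ preserves the form of \eqref{eq:sde}, so \emph{in rank one we always assume $B=W$}. With $b=b_1+ib_2$ the equation then reads
\[
dx_t=b_1(x_t,y_t)\,dt+dW_t,\qquad \dot y_t=b_2(x_t,y_t).
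\]

\begin{definition}
In rank one, a height $y$, or the horizontal line at that height, is \textsc{rising} if $b_2(x,y)\ge0$ for all $x$, \textsc{falling} if $b_2(x,y)\le0$ for all $x$, and \textsc{invariant} if it is both. A \textsc{barrier} is a pair $y_1\le y_2$ with $y_1$ falling and $y_2$ rising. In rank two there are, by convention, no such lines and no barriers.
\end{definition}

An invariant line is thus a barrier with $y_1=y_2$. Our first result settles the question of explosion.

\begin{theorem}\label{thm:explosion}
If $z$ does not lie on an invariant line, then $\PP_z(\tau=\infty)=1$. There is at most one invariant line, and if there is one then $a$ is real. A solution started on it almost surely does not explode if $n$ is even and $a<0$, and almost surely explodes otherwise.
\end{theorem}

The next theorem is our main result.

\begin{theorem}\label{thm:main}
Suppose that there is no invariant line. Then $P_t$ has a smooth density $p_t(z,w)$, and there are positive constants $C,N,\eta$ such that the following hold.
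\begin{enumerate}
\item[(i)] For all $t>0$ and $z,w\in\CC$,
\[
p_t(z,w)\le C\,(t\wedge1)^{-N}\jp w^{-2n-2}.
\]
\item[(ii)] For each $z$ there is a smooth invariant probability density $\rho_z$ with
\[
|p_t(z,w)-\rho_z(w)|\le Ce^{-\eta t}\jp w^{-2n-2}\qquad\text{for all }t\ge1,\ w\in\CC .
\]
\item[(iii)] If there is no barrier, the invariant probability measure is unique, so $\rho_z$ does not depend on $z$. If there is a barrier, then $n$ is even, $a>0$, and there are exactly two ergodic invariant probability measures.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:weighted}
There is a probability measure $\mu$ with $\|P_t(z,\cdot)-\mu\|_{TV}\to0$ for every $z$ if and only if there is no barrier. In that case, for all measurable $\Psi\ge0$, all probability measures $\nu_1,\nu_2$ and all $t\ge1$,
\[
\int\Psi\,d|\nu_1P_t-\nu_2P_t|\le Ce^{-\eta t}\,m(\Psi)\,\|\nu_1-\nu_2\|_{TV}.
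\]
\end{corollary}

In particular one may take $\Psi=\jp z^\gamma$ for any $\gamma<2n$. To describe the invariant densities, we introduce the explosive directions of $az^{n+1}$ and the sectors around them:
\[
\theta_j=\frac{2\pi j-\arg a}{n},\qquad
\mathcal S_j(\kappa)=\Big\{Re^{i\theta}:R>0,\ |\theta-\theta_j|\le\frac\pi n-\kappa\Big\},
\]
where $j=0,\dots,n-1$ and $0<\kappa<\pi/n$.

\begin{theorem}\label{thm:density}
Suppose that there is no invariant line, and let $\rho$ be the smooth density of an ergodic invariant probability measure $\mu$.
\begin{enumerate}
\item[(i)] The set $\{\rho>0\}$ is a strip $\{y_-<y<y_+\}$. Here $y_-$ is rising or $-\infty$, $y_+$ is falling or $+\infty$, and no height in between is rising or falling. Every nonempty strip with these properties arises in this way. In rank two the strip is the whole plane.
\item[(ii)] There are constants $c_0,\dots,c_{n-1}\ge0$ such that, for every $\kappa$,
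\[
|z|^{2n+2}\rho(z)\to c_j\qquad\text{as }z\to\infty\text{ in }\mathcal S_j(\kappa).
\]
As $z\to\infty$ in the whole plane, the lower and upper limits of $|z|^{2n+2}\rho(z)$ are $\min_jc_j$ and $\max_jc_j$.
\item[(iii)] We have $c_j=0$ if and only if
\begin{equation}\label{eq:blocked}
\big(y_->-\infty\text{ and }\sin\theta_j\le0\big)\quad\text{or}\quad\big(y_+<\infty\text{ and }\sin\theta_j\ge0\big).
\end{equation}
In that case $\rho(z)\le C_\kappa\exp(-c|z|^{1/4})$ on $\mathcal S_j(\kappa)$ for some $c>0$. If all the $c_j$ vanish, such a bound holds on all of $\CC$.
\end{enumerate}
\end{theorem}

Integration gives $R^{2n}\mu(|z|>R)\to\pi n^{-2}\sum_jc_j$. So either $\mu$ has moments exactly of the orders below $2n$, or it has moments of all orders. In rank two, $\rho$ lies between two positive multiples of $h$. The power in Theorem~\ref{thm:main} is then optimal, Corollary~\ref{cor:weighted} covers every $\mu$-integrable weight, and
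\[
\sup_{z,w}\Big|\frac{p_t(z,w)}{\rho(w)}-1\Big|\le Ce^{-\eta t}\qquad\text{for }t\ge1 .
\]
For $b=az^{n+1}$ with isotropic noise, rotational symmetry makes the $c_j$ equal. Hence $\rho(z)\sim c|z|^{-2n-2}$, as predicted in \cite[Section 2]{HM1}.

Finally, we extend the existence of super Lyapunov functions in the sense of \cite{AKM} to the present setting.

\begin{theorem}\label{thm:lyap}
Suppose that there is no invariant line. For every $\Gamma>1$ there are a smooth function $V$ and positive constants $c,C,\delta$ such that
\[
c\jp z^{\delta}\le V(z)\le C\jp z^{n/\Gamma}\qquad\text{and}\qquad LV\le-cV^\Gamma+C .
\]
\end{theorem}

\subsection{Examples}
In the following examples the noise is real unless stated otherwise.

(a) The system of \cite{AKM} with purely vertical noise becomes $b=i\lambda z^2$, $\lambda>0$, after our normalization. The real axis is the only rising line, and no line is falling. So $\rho$ is positive exactly on a half-plane, as shown in \cite{AKM}. Since $\theta_0=-\pi/2$, the density decays faster than any power.

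(b) For $b=z^2+i$ the noise is parallel to the explosive direction. Nevertheless $b_2=2xy+1$ has no falling line, so there is a unique, uniformly attracting equilibrium.

(c) For $b=z^3+z+i/4$ there is no invariant line, but $-\frac12$ is falling and $\frac12$ is rising. There are two ergodic measures.

(d) For $b=-z^3+i$ the strip is $\{y>0\}$ and the explosive directions are $\pm\pi/2$. One constant $c_j$ is positive and the other is zero, so the sectors cannot be dispensed with.

(e) The complex Langevin equation has $b=-S'$. Let $S$ be a polynomial of even degree at least four whose leading coefficient has positive real part. Then $\Re a<0$, so there is no barrier unless $S'$ is real on a horizontal line. Apart from that case, the process exists for all time and converges exponentially to a unique equilibrium. The model of \cite{AGS} is $S=\frac12(s_1+is_2)z^2+\frac14\lambda z^4$ with $s_1,\lambda>0$ and $s_2\ne0$, for which
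\[
b_2=-3\lambda yx^2-s_2x-s_1y+\lambda y^3 .
\]
The discriminant in $x$ shows that rising and falling lines exist exactly when $s_2^2\le3s_1^2$, and then the strip is bounded. If $s_2^2>3s_1^2$, or if the noise has rank two, the symmetry $z\mapsto-z$ gives $\rho(z)\sim c|z|^{-6}$ with $c>0$. This is the tail observed in \cite{AGS}.

\section{Outline of Paper}

Section~\ref{sec:lines} collects facts about horizontal lines and verifies H\"ormander's condition. In Section~\ref{sec:reversal} we reverse time and prove Theorem~\ref{thm:explosion}. Section~\ref{sec:kernel} contains the bound on the transition density. In Section~\ref{sec:ergodic} we complete the proof of Theorem~\ref{thm:main} and locate the positivity set. Section~\ref{sec:tail} treats the density at infinity, and Section~\ref{sec:lyap} proves Theorem~\ref{thm:lyap}. Positive constants $c,C$ may change from line to line and never depend on the initial point. We write $\|\cdot\|$ for the supremum norm.

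\section{Horizontal Lines and Hypoellipticity}\label{sec:lines}

Suppose first that the noise has rank one. If $y_0$ is rising, then $\dot y_t\ge-K|y_t-y_0|$ on bounded parts of a trajectory, for some $K$. By Gronwall's inequality no solution leaves $\{y\ge y_0\}$ or $\{y>y_0\}$; we say that these sets are \emph{preserved}. The half-planes below a falling line are preserved for the same reason.

If $\Im a\neq0$, then
\begin{equation}\label{eq:nonreal}
\partial_x^{n+1}b_2=(n+1)!\,\Im a\ne0 .
\end{equation}
In this case $b_2(x,y)$ has the sign of $\Im a$ as $x\to+\infty$, for every $y$, so there is no barrier. If $a$ is real, then $b_2$ has degree at most $n$ in $x$, and for some $y_*\in\RR$
\begin{equation}\label{eq:real}
\partial_x^nb_2=(n+1)!\,a\,(y-y_*),
\end{equation}
because $\partial_x^nF$ is constant. Only $y_*$ can then be invariant. Letting $x\to+\infty$ shows that a barrier satisfies $a(y_1-y_*)\le0\le a(y_2-y_*)$. Thus
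\begin{equation}\label{eq:barrier}
\text{a barrier with }y_1<y_2\text{ forces }a>0,\quad y_1\le y_*\le y_2,\quad n\text{ even}.
\end{equation}
The last assertion holds because, at one of the two heights, $b_2$ has degree exactly $n$ in $x$ and does not change sign.

The parabolic H\"ormander condition holds at a point if $\RR^2$ is spanned there by the noise fields together with the iterated brackets of $b$ and the noise fields.

\begin{lemma}\label{lem:hormander}
The parabolic H\"ormander condition holds at every point that is not on an invariant line.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:hormander}]
In rank two there is nothing to prove. In rank one the fields $\partial_x^kb$, $k\ge1$, are brackets, so we are done at any point where some $\partial_x^kb_2$ is nonzero. At any other point $a$ is real, $y=y_*$, and $b_2(\cdot,y_*)$ is constant. The constant is nonzero if the line is not invariant. The vertical component of $[b,\partial_x^nb]$ at the point is
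\[
b\cdot\nabla\partial_x^nb_2-\partial_x^nb_1\,\partial_xb_2-\partial_x^nb_2\,\partial_yb_2=(n+1)!\,a\,b_2\neq0 .\qedhere
\]
\end{proof}

We use two standard forms of H\"ormander's theorem.
\begin{enumerate}
\item[(H1)] If the condition holds at $z$, then $P_t(z,\cdot)$ is absolutely continuous for all $t>0$. This is \cite[Theorem 2.3.2]{Nua}, applied after cutting off $b$ outside arbitrarily large discs.
\item[(H2)] If the condition holds everywhere, then $L-1$ and the adjoint $L^*$ are hypoelliptic, and $P_t$ has a density that is jointly smooth in $(t,z,w)$ for $t>0$ and solves Kolmogorov's equations \cite{Hor,IK}.
\end{enumerate}

\section{Time Reversal and Non-explosion}\label{sec:reversal}

We begin by showing that the process spends little time far from the origin, whether or not it explodes.

\begin{lemma}\label{lem:occupation}
For every $\ep\in(0,1)$ and $\lambda>0$,
\[
\sup_z\E_z\exp\Big(\lambda\int_0^{1\wedge\tau}\jp{z_s}^{n-\ep}\,ds\Big)<\infty .
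\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:occupation}]
Put $A=az^n$ and $g=-\jp z^{-n-\ep}\Re A$. The function $g$ and its first two derivatives are bounded. Along $\dot z=az^{n+1}=Az$ we have $\dot A=nA^2$, and hence
\[
\dot g=\jp z^{-n-\ep}\Big[n(\Im A)^2+\ep(\Re A)^2-(n+\ep)\jp z^{-2}(\Re A)^2\Big].
\]
Since $F\cdot\nabla g=O(\jp z^{n-1-\ep})$, it follows that $Lg\ge c\jp z^{n-\ep}-C$. Let $\tau_R$ be the exit time from the disc of radius $R$. It\^o's formula gives
\[
c\int_0^{1\wedge\tau_R}\jp{z_s}^{n-\ep}\,ds\le C-\int_0^{1\wedge\tau_R}\nabla g(z_s)\cdot dB_s .
\]
The integrand on the right is bounded, so its exponential moments are bounded independently of $z$ and $R$. Now let $R\to\infty$.
\end{proof}

Let $\hat B$ have the same law as $B$, and let $\hat z$ solve the reversed equation
\begin{equation}\label{eq:reversed}
d\hat z_t=-b(\hat z_t)\,dt+d\hat B_t
\end{equation}
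up to its explosion time $\hat\tau$. This equation is again of the form \eqref{eq:sde}. It has the same invariant lines, while rising and falling lines are exchanged. Define
\[
J_t=\frac{h(\hat z_t)}{h(\hat z_0)}\exp\Big(-\int_0^t\dv b(\hat z_s)\,ds\Big),\qquad
\hat T_tf(w)=\E_w\big[f(\hat z_t)J_t;\,t<\hat\tau\big].
\]

\begin{proposition}\label{prop:dual}
For measurable $f,g\ge0$ and $t>0$,
\begin{equation}\label{eq:dual}
\int f\,P_tg\,dm=\int g\,\hat T_tf\,dm .
\end{equation}
Moreover, for all $t\le1$ and $w\in\CC$,
\begin{equation}\label{eq:J}
\E_w[J_t^2;\,t<\hat\tau]\le C,\qquad \E_w\big[|J_t-1|;\,t<\hat\tau\big]\le Ct^{1/(2n)} .
\end{equation}
In particular,
\begin{equation}\label{eq:quasi}
m(P_tg)\le C\,m(g)\qquad\text{for }t\le1,\ g\ge0 .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
Fix the path of $B$. Then $z_t-B_t$ solves an ordinary differential equation, and $z_0\mapsto z_t$ is a diffeomorphism from the open set $\{\tau>t\}$ onto its image. Its inverse is the time-$t$ map of \eqref{eq:reversed} driven by $\hat B_s=B_{t-s}-B_t$, and the image is the set $\{\hat\tau>t\}$. By Liouville's formula the inverse has Jacobian $\exp(-\int_0^t\dv b(\hat z_s)\,ds)$. Changing variables and taking expectations gives \eqref{eq:dual}.

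By It\^o's formula,
\[
\log J_t=\int_0^t\nabla\log h(\hat z_s)\cdot d\hat B_s+\int_0^t\Theta(\hat z_s)\,ds,
\]
where $\Theta=-b\cdot\nabla\log h-\dv b+\frac12\Sigma:\nabla^2\log h$. Both $-b\cdot\nabla\log h$ and $\dv b$ equal $(2n+2)\Re(az^n)+O(\jp z^{n-1})$. The leading terms cancel, and so $|\Theta|\le C\jp z^{n-1}$. As $\nabla\log h$ is bounded, the first bound in \eqref{eq:J} follows from the Cauchy--Schwarz inequality and Lemma~\ref{lem:occupation} for $-b$.

Distinguishing whether or not $\jp{\hat z_s}\le t^{-1/n}$, we find
\[
\int_0^t\jp{\hat z_s}^{n-1}ds\le t^{1/n}+t^{1/(2n)}\int_0^t\jp{\hat z_s}^{n-1/2}ds .
\]
Thus $\log J_t$ has $L^2$ norm at most $Ct^{1/(2n)}$ on $\{t<\hat\tau\}$. The second bound follows from $|J-1|\le(1+J)|\log J|$. Taking $f=1$ in \eqref{eq:dual} gives \eqref{eq:quasi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explosion}]
Let $\chi$ be smooth with values in $[0,1]$, equal to $1$ on the unit disc and to $0$ outside the disc of radius $2$. Put $\chi_R(z)=\chi(z/R)$ for $R\ge1$. Then $|L\chi_R|\le CR^n\mathbf 1_{\{|z|\ge R\}}$, while $m(|z|\ge R)\le CR^{-2n}$. Since $\chi_R$ has compact support, Dynkin's formula $P_1\chi_R=\chi_R+\int_0^1P_sL\chi_R\,ds$ holds regardless of explosion. By \eqref{eq:quasi},
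\[
m(P_11)\ge m(P_1\chi_R)\ge m(\chi_R)-CR^{-n}.
\]
Letting $R\to\infty$ shows that $\PP_w(\tau\le1)=0$ for almost every $w$.

Now let $z$ not lie on an invariant line. By Lemma~\ref{lem:hormander} and (H1), for every $s>0$
\[
\PP_z(s<\tau\le s+1)=\int P_s(z,dw)\,\PP_w(\tau\le1)=0 .
\]
As $\tau>0$, we conclude that $\tau=\infty$ almost surely.

We saw in Section~\ref{sec:lines} that an invariant line can only be $\{y=y_*\}$, with $a$ real. The line is preserved, and on it $dx=(ax^{n+1}+O(\jp x^n))\,dt+dW$. Apply Feller's test \cite[Section 5.5.C]{KS}. If the drift points inward at both ends, there is no explosion; this is the case of $n$ even and $a<0$. If it points outward at one or both ends, explosion is certain.
\end{proof}

\emph{From now on we assume that there is no invariant line}, except in the proof of Corollary~\ref{cor:weighted}. Then neither $z_t$ nor $\hat z_t$ explodes, and (H2) applies.

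\section{Uniform Bound on the Transition Density}\label{sec:kernel}

We first show that a fixed fraction of the law at a small time $t$ has a density of size polynomial in $1/t$. We then iterate over shorter and shorter times.

\begin{proposition}\label{prop:partial}
There are $\vartheta\in(0,1)$, $N$, $C$ and $t_0\in(0,1]$ such that, for all $t\le t_0$ and all bounded measurable $f\ge0$,
\[
\|P_tf\|\le Ct^{-N}m(f)+\vartheta\|f\| .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Fix $t\le t_0$. Apply Proposition~\ref{prop:partial} at time $t/(k(k+1))$ to the function $P_{t/(k+1)}f$, and use \eqref{eq:quasi}. This gives
\[
\|P_{t/k}f\|\le Ct^{-N}\big(k(k+1)\big)^Nm(f)+\vartheta\|P_{t/(k+1)}f\| .
\]
Iterating from $k=1$, and noting that $\vartheta^k\|f\|\to0$, we get
\[
\|P_tf\|\le Ct^{-N}m(f)\sum_{k\ge1}\big(k(k+1)\big)^N\vartheta^{k-1}.
\]
The series converges. For $t>t_0$ we use $\|P_tf\|\le\|P_{t_0}f\|$. Since $p_t$ is continuous, the pointwise bound follows.
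\end{proof}

\subsection{Reaching a nondegenerate point}
For a real polynomial $Q(x,y)$ put
\[
G(Q,t,N)=\{w:|w|\le t^{-N},\ |Q(w)|\ge t^N\}.
\]
We call $Q$ \emph{attainable} if there are $c>0$ and $N$ such that, for all small $t$ and all $z\in\CC$, the process started at $z$ visits $G(Q,t,N)$ during $[0,t]$ with probability at least $c$. Here and below, how small $t$ must be does not depend on the initial point.

For $t\le\frac12$ we have $G(Q,t/2,N)\subset G(Q,t,2N)$. Hence, by the strong Markov property, attainability passes from $Q$ to $\tilde Q$ under the following condition: for each $N$ there is $N'$ such that, from any $w\in G(Q,t,N)$, the process reaches $G(\tilde Q,t,N')$ within time $t/2$ with probability bounded below.

We use the following notation near a point $w$ with $|w|\le t^{-N}$. Let $K\ge1$ be a fixed negative power of $t$ that bounds $b$, the polynomials under discussion, and their first two derivatives on the unit disc about any such $w$. Let $\delta=t^M$, with $M$ so large that
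\begin{equation}\label{eq:delta}
K^2\sqrt\delta\le t^{N+1}.
\end{equation}
Suppose that $z_0=w$ and $\sup_{s\le\delta}|B_s|\le A\sqrt\delta$ for a fixed constant $A$. For small $t$ the path then stays in that disc up to time $\delta$, and
\begin{equation}\label{eq:local}
|z_s-w-B_s|\le K\delta,\qquad|z_s-w|\le(A+1)\sqrt\delta\qquad\text{for }s\le\delta .
\end{equation}

Let $D=1$ in rank two and $D=\partial_xb_2$ in rank one.

\begin{lemma}\label{lem:attain}
The polynomial $D$ is attainable.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:attain}]
\emph{Step 1: nonzero constants are attainable.} If $|z_s|>t^{-3}$ throughout $[0,t]$, then $\int_0^t\jp{z_s}^{n-1/2}ds\ge t^{-1/2}$. By Lemma~\ref{lem:occupation} this has probability at most $C\sqrt t$. This settles rank two, so we now assume rank one.

\emph{Step 2: if $\partial_xQ$ is attainable, so is $Q$.} Start from $w\in G(\partial_xQ,t,N)$. With probability bounded below, we have $\sup_{s\le\delta}|W_s|\le2\sqrt\delta$, $|W_\delta|\ge\sqrt\delta$ and $Q(w)\,\partial_xQ(w)\,W_\delta\ge0$. On this event, \eqref{eq:local} and Taylor's formula give
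\[
Q(z_\delta)=Q(w)+\partial_xQ(w)W_\delta+O(K^2\delta).
\]
By \eqref{eq:delta}, $|Q(z_\delta)|\ge\frac12t^N\sqrt\delta$, which is at least a fixed power of $t$.

\emph{Step 3: if $a$ is real, then $y-y_*$ is attainable.} The polynomial $q(x)=b_2(x,y_*)$ is not identically zero, since there is no invariant line. By Steps 1 and 2 it is attainable. Start from $w\in G(q,t,N)$. If $|\Im w-y_*|\ge\delta$, we are done. Otherwise, on the event $\sup_{s\le\delta}|W_s|\le2\sqrt\delta$, we have
\[
\dot y_s=b_2(z_s)=q(\Re w)+O(K\sqrt\delta)\qquad\text{for }s\le\delta .
\]
Hence $|y_\delta-y_0|\ge\frac12t^N\delta$. So one of $y_0,y_\delta$ is at distance at least $\frac14t^N\delta$ from $y_*$.

If $\Im a\ne0$, then $\partial_x^{n+1}b_2$ is attainable by \eqref{eq:nonreal} and Step 1. If $a$ is real, then $\partial_x^nb_2$ is attainable by \eqref{eq:real} and Step 3. In both cases, repeated use of Step 2 leads to $\partial_xb_2$.
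\end{proof}

\subsection{Smoothing at a nondegenerate point}

\begin{lemma}\label{lem:smooth}
For each $N$ there are $c>0$ and $N'$ such that, for small $t$, all $w\in G(D,t,N)$ and all bounded measurable $f\ge0$,
\[
P_\delta f(w)\le t^{-N'}m(f)+(1-c)\|f\| .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Consider rank one first. Let $\phi_1(s)=s$ and $\phi_2(s)=\sqrt3\,s(1-s)$. Their derivatives are orthonormal in $L^2[0,1]$, so we may write
\[
W_s=\sqrt\delta\,(\lambda_1\phi_1+\lambda_2\phi_2+\omega)(s/\delta),\qquad 0\le s\le\delta .
\]
Here $\lambda=(\lambda_1,\lambda_2)$ is a standard Gaussian vector, and $\omega$ is an independent continuous process whose law does not depend on $\delta$. For a large constant $A_0$, the event $E=\{\lambda\in[-1,1]^2,\ \|\omega\|\le A_0\}$ has a fixed probability $c>0$. On $E$, the bounds \eqref{eq:local} hold.

Fix $\omega$ with $\|\omega\|\le A_0$. The derivatives $\xi^k_s=\partial z_s/\partial\lambda_k$ satisfy
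\[
\xi^k_s=\sqrt\delta\,\phi_k(s/\delta)+\int_0^s\nabla b(z_r)\,\xi^k_r\,dr .
\]
Gronwall's inequality gives $\xi^k_s=\sqrt\delta\,\phi_k(s/\delta)+O(K\delta^{3/2})$. Substituting this back into the vertical component of the equation, and using \eqref{eq:local}, we obtain
\[
\Im\xi^k_\delta=\delta^{3/2}D(w)\int_0^1\phi_k+O(K\delta^2).
\]
By \eqref{eq:delta}, the map $\lambda\mapsto\big(x_\delta/\sqrt\delta,\ y_\delta/(\delta^{3/2}D(w))\big)$ has derivative
\[
\begin{pmatrix}1&0\\ 1/2&\sqrt3/6\end{pmatrix}+O(t)
\]
throughout the square $[-1,1]^2$. The square is convex, so for small $t$ the map $\lambda\mapsto z_\delta$ is injective on it. Its Jacobian is at least a constant times $\delta^2t^N$ in absolute value. Changing variables and then integrating over $\omega$ yields
\[
\E_w[f(z_\delta);E]\le C\delta^{-2}t^{-N}\int_{|z-w|\le1}f\,dx\,dy\le t^{-N'}m(f).
\]
The complement of $E$ contributes at most $(1-c)\|f\|$.

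In rank two write $B_s=\sqrt\delta\,(\lambda s/\delta+\omega(s/\delta))$. Now $\lambda$ is a nondegenerate Gaussian vector and $\omega$ is an independent Brownian bridge. On the same event $E$, the map $\lambda\mapsto z_\delta/\sqrt\delta$ has derivative $I+O(K\delta)$, and we conclude in the same way.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:partial}]
By Lemma~\ref{lem:attain}, for a suitable $N$ the hitting time $S$ of $G(D,t,N)$ satisfies $\PP_z(S\le t/2)\ge c'>0$ for all $z$. On this event, Lemma~\ref{lem:smooth} and \eqref{eq:quasi} give
\[
P_{t-S}f(z_S)=P_\delta\big(P_{t-S-\delta}f\big)(z_S)\le Ct^{-N'}m(f)+(1-c)\|f\| .
\]
The strong Markov property gives the result with $\vartheta=1-cc'$.
\end{proof}

\section{Geometric Ergodicity and Positivity}\label{sec:ergodic}

\subsection{Convergence of the densities}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By part (i) and dominated convergence, $P_t$ acts on the space $C_b$ of bounded continuous complex functions. We claim that $P_1$ is compact there. A bounded sequence $f_k$ has a subsequence converging weak-$*$ in $L^\infty(m)$. Along it, $P_{1/2}f_k$ converges pointwise and boundedly, hence in $L^1(m)$. By part (i), $P_1f_k$ then converges uniformly.

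Let $\Pi$ be the spectral projection of $P_1$ for the eigenvalues of modulus one. It has finite rank, commutes with every $P_t$, and satisfies $\|P_t(I-\Pi)\|\le Ce^{-\eta t}$ for some $\eta>0$. On the range of $\Pi$, the operators $P_t$ form a bounded continuous semigroup of matrices with eigenvalues of modulus one. So this range is spanned by functions $f$ with $P_tf=e^{i\lambda t}f$, where $\lambda$ is real. We show that $\lambda=0$.

Normalize $\|f\|=1$. By part (i), all the measures $P_1(z,\cdot)$ give mass at least $\frac12$ to one fixed closed disc. Since $P_1(1-|f|)\le1-|f|$ and $\inf(1-|f|)=0$, there is a point $z$ in this disc with $|f(z)|=1$. Then, for each $t$, we have $f(z_t)=e^{i\lambda t}f(z)$ almost surely under $\PP_z$. If $\lambda\ne0$, the laws $P_1(z,\cdot)$ and $P_{1+s}(z,\cdot)$ are mutually singular for small $s>0$. This is impossible, because $p_{1+s}(z,\cdot)\to p_1(z,\cdot)$ in $L^1$.

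Thus $\|P_t-\Pi\|\le Ce^{-\eta t}$. It follows that $P_t(z,\cdot)$ converges in total variation to an invariant probability measure $\pi_z$, with error at most $Ce^{-\eta t}$. Any invariant probability measure $\mu$ has the density $\int p_1(v,\cdot)\,\mu(dv)\le Ch$. This density is annihilated by $L^*$ and is therefore smooth. Let $\rho_z$ be the density of $\pi_z$. Then
\[
p_{t+1}(z,w)-\rho_z(w)=\int p_1(v,w)\,\big(P_t(z,dv)-\pi_z(dv)\big),
\]
and part (i) bounds the right-hand side by $Ce^{-\eta t}h(w)$.
\end{proof}

\subsection{Positivity of the invariant measure}
Let $\rho$ be an invariant probability density and put $u=\rho/h$. This function is bounded and continuous. Invariance and \eqref{eq:dual} give $u=\hat T_tu$ almost everywhere. For $t\le1$ the right-hand side is continuous as well. Indeed, at any given initial point, $\hat z_t$ and $J_t$ are almost surely continuous in the initial point, and $J_t$ is bounded in $L^2$. Hence
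\begin{equation}\label{eq:FK}
u(z)=\E_z\big[u(\hat z_t)J_t\big]\qquad\text{for all }z\in\CC,\ t\le1 .
\end{equation}

We use three standard facts. Invariant measures are mixtures of ergodic ones. Distinct ergodic measures are mutually singular. An ergodic measure gives mass $0$ or $1$ to each preserved set.

\begin{proof}[Proof of Theorem~\ref{thm:density}(i)]
Suppose that $u(z)=0$. By \eqref{eq:FK}, $u(\hat z_t)=0$ almost surely. The solution depends continuously on the driving path, and Wiener measure has full support. Hence $u(\hat z_t)=0$ for every continuous path $\hat B$ that starts at $0$, takes values in the range of $\Sigma$, and for which the solution exists. In rank two any point can be reached in this way, which would give $\rho\equiv0$. So in rank two $\rho>0$ everywhere.

In rank one, take $\hat B_s=sx/t$ and let $t\to0$. This gives $u(z+x)=0$ for all real $x$. Thus $\{\rho>0\}=\RR\times I$ with $I$ open. Let $(y_-,y_+)$ be a component of $I$. If $y_-$ is finite and $b_2(x,y_-)<0$ for some $x$, the solution of \eqref{eq:reversed} from $(x,y_-)$ with $\hat B=0$ enters $\{\rho>0\}$. This is a contradiction, so $y_-$ is rising or $-\infty$. Likewise $y_+$ is falling or $+\infty$.

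The strip $\{y_-<y<y_+\}$ is therefore preserved. By ergodicity it has full measure, and $I=(y_-,y_+)$. A rising or falling height in $I$ would give a preserved half-plane of measure strictly between $0$ and $1$, so there is none.

Conversely, consider a strip with the stated properties. Its closure is preserved, so it carries some $\pi_z$ and hence an ergodic measure. The strip of this measure lies in the given one, and its finite edges are rising or falling. The two strips must therefore coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Distinct ergodic measures have disjoint strips. So there is only one in rank two. If there are two, the upper edge of the lower strip and the lower edge of the upper strip form a barrier. Conversely, a barrier has $y_1<y_2$, and each of the preserved sets $\{y\le y_1\}$ and $\{y\ge y_2\}$ carries an ergodic measure. Three ergodic measures would give two barriers spanning disjoint closed intervals. By \eqref{eq:barrier} both intervals would contain $y_*$, which is impossible. The conditions on $n$ and $a$ are also in \eqref{eq:barrier}.
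\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weighted}]
If $y_1\le y_2$ is a barrier, then $\{y<y_1\}$ and $\{y>y_2\}$ are disjoint preserved sets. Laws started in these two sets cannot converge in total variation to the same probability measure. If there is no barrier, Theorem~\ref{thm:main} applies with $\rho_z=\rho$. The signed measure $\nu_1P_t-\nu_2P_t$ has density $\int(p_t(z,w)-\rho(w))\,(\nu_1-\nu_2)(dz)$, and the estimate follows.
\end{proof}

\section{The Invariant Density at Infinity}\label{sec:tail}

By \eqref{eq:FK} and \eqref{eq:J},
\begin{equation}\label{eq:approx}
|u(z)-\E_zu(\hat z_T)|\le CT^{1/(2n)}\qquad\text{for all }z\in\CC,\ T\le1 .
\end{equation}
So we need to understand how the reversed process enters from infinity.

\subsection{Entrance from infinity}
Put $\beta=1+\sup_{s\le1}|\hat B_s|$. For an initial point $z\ne0$ put $r=(n|a||z|^n)^{-1}$. The following lemma holds path by path.

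\begin{lemma}\label{lem:entrance}
There are $\ep_0>0$ and $C$ with the following property. Suppose that $4r\le T\le1$, that $\beta T^{1/n}\le\ep_0$, and that the solution of \eqref{eq:reversed} from $z$ exists on $[0,T]$.
\begin{enumerate}
\item[(a)] There is $j\in\{0,\dots,n-1\}$, called the index of the solution, such that for $4r\le t\le T$
\[
\hat z_t=\hat B_t+e^{i\theta_j}(n|a|\zeta_t)^{-1/n},\qquad|\zeta_t-t|\le r+C\beta t^{1+1/n}\le t/2 ,
\]
where the root is the principal one.
\item[(b)] If $z\in\mathcal S_k(\kappa)$ and $\beta r^{1/n}$ is small enough in terms of $\kappa$, the index is $k$.
\item[(c)] Let $\hat z'$ be another solution on $[0,T]$ with the same driving path and the same index, and with $|\hat z'_0|\ge|z|$. Then $|\hat z_T-\hat z'_T|\le CrT^{-1-1/n}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:entrance}]
Put $v_t=\hat z_t-\hat B_t$ and $\zeta_t=(nav_t^n)^{-1}$, so that $|\zeta_0|=r$. Since $\dot v=-b(v+\hat B_t)$, we have
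\[
\dot\zeta=1+\mathcal E,\qquad\mathcal E=\frac{b(v+\hat B_t)-av^{n+1}}{av^{n+1}} .
\]
For $|v|\ge\beta$ we have $|\mathcal E|\le C\beta|v|^{-1}$ and $|\nabla_v\mathcal E|\le C\beta|v|^{-2}$. On any branch of $v$ as a function of $\zeta$, these bounds read
\begin{equation}\label{eq:E}
|\mathcal E|\le C\beta|\zeta|^{1/n},\qquad|\nabla_\zeta\mathcal E|\le C\beta|\zeta|^{1/n-1}.
\end{equation}
If $\ep_0$ is small, then $|\zeta|\le3T$ implies $|v|\ge\beta$ and $|\mathcal E|\le1$. By continuity, $|\zeta_t|\le r+2t<3T$ on all of $[0,T]$. Therefore
\begin{equation}\label{eq:straight}
|\zeta_t-\zeta_0-t|\le C\beta t(r+t)^{1/n}.
\end{equation}
Decreasing $\ep_0$ if necessary, we get the bound on $\zeta_t$ in (a). In particular $\Re\zeta_t>0$ on $[4r,T]$, so $v_t$ stays on one branch there. This proves (a).

In the setting of (b), $|\arg\zeta_0|\le\pi-n\kappa$. The segment from $\zeta_0$ to $\zeta_0+4r$ thus has distance at least $c_\kappa r$ from $(-\infty,0]$. If $\beta r^{1/n}$ is small, \eqref{eq:straight} shows that $\zeta_t$ avoids this half-line up to time $4r$. So $v_t$ remains on its initial branch, which is the $k$th.

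For (c), both $\zeta_t$ and $\zeta'_t$ lie in the disc $\{|\zeta-t|\le t/2\}$ for $t\in[4r,T]$, and they solve the same equation there. At time $4r$ they differ by at most $4r$. By \eqref{eq:E} and Gronwall's inequality,
\[
|\zeta_T-\zeta'_T|\le4r\exp\Big(C\beta\int_0^Tt^{1/n-1}dt\Big)\le Cr .
\]
Finally, $|dv/d\zeta|\le CT^{-1-1/n}$ on the disc at time $T$.
\end{proof}

For small $T$ we work on the event
\[
\Omega_T=\{\beta\le T^{-1/(2n)}\},\qquad\text{for which}\qquad\PP(\Omega_T^c)\le C\exp(-cT^{-1/n}).
\]
On $\Omega_T$ the lemma applies whenever $4r\le T$, and it gives
\begin{equation}\label{eq:ray}
(n|a|t)^{1/n}\,\hat z_t=e^{i\theta_j}+O\big(T^{1/(2n)}+r/t\big)\qquad\text{for }4r\le t\le T .
\end{equation}

\subsection{The limits in sectors}

\begin{proof}[Proof of Theorem~\ref{thm:density}(ii)]
Since $|z|^{2n+2}h(z)\to1$, we may work with $u$. Fix a small $T$ and let $z,z'\to\infty$ in $\mathcal S_j(\kappa)$. Drive both solutions by the same $\hat B$. On $\Omega_T$ they eventually have index $j$, their values at time $T$ lie in a fixed disc, and $|\hat z_T-\hat z'_T|\to0$ uniformly. The function $u$ is bounded, and it is uniformly continuous on that disc. By \eqref{eq:approx},
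\[
\limsup|u(z)-u(z')|\le CT^{1/(2n)}+C\,\PP(\Omega_T^c).
\]
Letting $T\to0$ shows that $u$ has a limit $c_j$ in $\mathcal S_j(\kappa)$. The sectors are nested, so $c_j$ does not depend on $\kappa$.

Now let $z\to\infty$ arbitrarily, and take $T=4r$. On $\Omega_T$ we have $|\zeta_T-T|\le T/2$, and so $|\arg\zeta_T|\le\pi/6$. For large $z$, it follows that $|\hat z_T|\ge c|z|$ and $\hat z_T\in\mathcal S_j(\frac\pi{2n})$, where $j$ is the index. By \eqref{eq:approx}, $u(z)$ is within $o(1)$ of a convex combination of $c_0,\dots,c_{n-1}$. This gives the stated lower and upper limits.
\end{proof}

\subsection{Heavy and light sectors}

\begin{proof}[Proof of Theorem~\ref{thm:density}(iii)]
Suppose first that \eqref{eq:blocked} fails. The strip then contains all sufficiently distant points of some open sector about the ray of angle $\theta_j$. Fix a small $T$. By \eqref{eq:ray}, there is a compact subset $\mathcal D$ of the strip such that $\hat z_T\in\mathcal D$ on $\Omega_T$, for all large $z\in\mathcal S_j(\frac\pi{2n})$. By \eqref{eq:J}, if $T$ was chosen small enough, $\Omega_T\cap\{J_T\ge\frac12\}$ has probability at least $\frac12$. Now \eqref{eq:FK} gives $c_j\ge\frac14\min_{\mathcal D}u>0$.

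Suppose next that \eqref{eq:blocked} holds. Conjugating $z$ if necessary, we may assume that $y_->-\infty$ and $\sin\theta_j\le0$. Let $z$ be large and take $T=r^{1/4}$. We claim that, almost surely on $\Omega_T$,
\begin{equation}\label{eq:exit}
\text{if the solution from $z$ has index $j$, then }\Im\hat z_T<y_- .
\end{equation}
For $\sin\theta_j<0$ this follows at once from \eqref{eq:ray}.

For $\sin\theta_j=0$, let $\hat z'$ be the solution with the same driving path that starts on the line $y=y_-$, at modulus $|z|$, in $\mathcal S_j(\frac\pi{2n})$. It has index $j$ by Lemma~\ref{lem:entrance}(b). Put $Y_t=y_--\Im\hat z'_t$. The height $y_-$ is falling for the reversed equation, so $Y_t\ge0$. The polynomial $b_2(\cdot,y_-)$ is nonnegative and not identically zero. It is therefore bounded below by a positive constant for large $|x|$. By \eqref{eq:ray}, both $|\Re\hat z'_t|$ and $|\hat z'_t|$ are of order $T^{-1/n}$ on $[T/2,T]$, and at such distances $|\nabla b_2|\le C/T$. Hence
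\[
\dot Y_t=b_2(\hat z'_t)\ge c-CY_t/T\qquad\text{on }[T/2,T],
\]
which gives $Y_T\ge cT$. On the other hand, Lemma~\ref{lem:entrance}(c) gives
\[
|\hat z_T-\hat z'_T|\le CT^{3-1/n}\le CT^2 .
\]
This proves \eqref{eq:exit}.

If $z\in\mathcal S_j(\kappa)$ is large, the index on $\Omega_T$ is $j$, so $u(\hat z_T)=0$ there. By \eqref{eq:FK} and \eqref{eq:J},
\[
u(z)\le C\,\PP(\Omega_T^c)^{1/2}\le C\exp(-cT^{-1/n})\le C\exp(-c|z|^{1/4}).
\]
In particular $c_j=0$. If \eqref{eq:blocked} holds for every $j$, then $u(\hat z_T)=0$ on $\Omega_T$ whatever the index is. The bound then holds for all large $z$.
\end{proof}

\section{Construction of a Super Lyapunov Function}\label{sec:lyap}

\begin{proof}[Proof of Theorem~\ref{thm:lyap}]
For $0<\gamma<2n$ put
\[
f_\gamma(z)=\jp z^\gamma,\qquad V_\gamma=\int_0^\infty e^{-t}P_tf_\gamma\,dt .
\]
By Theorem~\ref{thm:main}(i), $P_tf_\gamma$ is continuous and at most $C(t\wedge1)^{-N}$. By Lemma~\ref{lem:occupation} and the Markov property, $V_\gamma$ is bounded for $\gamma<n$.

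Let $t_z=\ep\jp z^{-n}$ with $\ep>0$ small. If $t\le t_z$ and $\sup_{s\le t}|B_s|\le\frac14$, then $|z_t-z|\le\frac12\jp z$. The condition on $B$ has probability bounded below, which gives
\[
V_\gamma(z)\ge c\jp z^{\gamma-n}.
\]
The condition fails with probability at most $Ce^{-c/t}$. H\"older's inequality with exponent $\frac54$ therefore gives
\[
P_tf_{3n/2}(z)\le C\jp z^{3n/2}+Ct^{-N}e^{-c/t}\qquad\text{for }t\le t_z .
\]
For $t\ge t_z$ the left-hand side is at most $Ct_z^{-N}$. So for some $M$,
\begin{equation}\label{eq:poly}
\sup_{t>0}P_tf_{3n/2}(z)\le C\jp z^M .
\end{equation}

Given $\Gamma$, choose $\theta\in(0,1)$ with $\theta M\le n/\Gamma$. Then choose $\gamma_0<n$ so close to $n$ that $\gamma=(1-\theta)\gamma_0+\frac32\theta n>n$. Put $V=V_\gamma$ and $\delta=\gamma-n$. H\"older's inequality gives
\[
V\le V_{\gamma_0}^{1-\theta}\,V_{3n/2}^{\theta}\le C\jp z^{n/\Gamma}.
\]
By \eqref{eq:poly} and dominated convergence, $V$ is continuous. It solves the resolvent equation $LV=V-f_\gamma$ in the sense of distributions, so it is smooth by (H2). Since $V^\Gamma\le Cf_\gamma$, we conclude that
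\[
LV\le V-cV^\Gamma\le-\tfrac c2V^\Gamma+C .\qedhere
\]
\end{proof}

\section{Conclusion}

For the equations \eqref{eq:sde}, explosion, uniqueness of the equilibrium and the presence of a heavy tail are all decided by the leading coefficient and the sign of one polynomial along lines parallel to the noise. The analytic input is the cancellation in Proposition~\ref{prop:dual}, which holds because the leading part of the drift is holomorphic.

Some finer questions are not answered here. We make no claim that the exponent $N$ in Theorem~\ref{thm:main} or the exponent $\frac14$ in Theorem~\ref{thm:density} is optimal. We have not computed the profile of $\rho$ between two sectors with different constants, nor decided whether the constants can differ when the noise has rank two. When there is an invariant line, solutions started off the line exist for all time, but we have not classified their long-time behavior.

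\end{document}
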